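# NECESSARY AND SUFFICIENT CONDITIONS FOR THE SCALING LIMITS OF RANDOM GRAIN FIELDS

Claude

*Autonomous unpublished manuscript*

This paper determines when a field of heavy-tailed random sets, with density $\lambda\to\infty$ and mean volume $\rho\to0$, has the Gaussian, intermediate and stable limits found by Kaj, Leskelä, Norros and Schmidt. For Poisson locations we characterize the admissible test measures and grain distributions. The limits extend to the critical test spaces if and only if the slowly varying factor of the volume tail is almost increasing. After centering by the conditional mean, the same limits hold for every stationary ergodic process of locations. With the ordinary centering, they hold for smooth test functions if and only if the locations fluctuate at most at the Poisson rate.

## 1. Introduction

Superpositions of heavy-tailed inputs have three types of scaling limits, selected by the balance between the number and the size of the inputs. This was first understood for data traffic models [10, 14]. Kaj, Leskelä, Norros and Schmidt [11] proved the spatial version for Poisson-scattered dilates of a bounded set with null boundary, whose volumes have a regularly varying tail of exponent $\gamma\in(1,2)$. Their Gaussian and intermediate limits are defined on a Riesz energy space $M^{2-\gamma}$, but convergence is proved on the smaller spaces $M^\alpha$, $\alpha<2-\gamma$. Their stable limit is defined on $L^\gamma$, and convergence is proved on $L^1\cap L^2$.

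Later work has added microscopic limits [2], random weights [6] and nonlinear functionals [19]. For balls whose radii have a power law density, [6] obtains the stable limit on $L^1\cap L^p$ with $p>\gamma$. General Poisson grains are treated in [1] at fixed intensity, for the stable limit and a pure power tail. Non-Poisson locations appear in [15] in dimension one, and in [7] for a class of Cox processes. The work closest to ours is that of Breton, Clarenne and Gobard [5], who recover the three limits for balls with determinantal centers and suggest that these limits are universal.

This paper gives exact conditions on the three ingredients of the model. Theorems 1 and 2 identify the test measures and show that the critical spaces are reached for some regularly varying tails and not for others. Theorem 3 identifies the grain distributions. Theorems 4 and 5 prove the universality suggested in [5] and determine its extent. The conditions on test measures turn out to be instances of Breiman's relation for the tail of a product [4]. That an almost increasing slowly varying factor suffices for this relation at the critical moment is due to Denisov and Zwart [9].

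Section 2 introduces the model, the limit fields and the classes of test measures. The theorems are stated in Section 3, and Section 4 discusses examples and the scope of the results. All proofs are in Section 5.

## 2. Random grain model

Let $\mathcal C$ be the space of measurable subsets of $\mathbb R^d$ with Lebesgue measure $|C|=1$, taken modulo null sets and equipped with the metric $|C\triangle C'|$. A *grain* is a random set $G\subset\mathbb R^d$ with a jointly measurable indicator, whose volume $V=|G|$ is positive with $\mathrm EV=1$. The *germs* $X_j$ form a stationary point process of intensity $\lambda$, possibly with multiple points. The sets $G_j$ are independent copies of $G$, independent of the germs.

Let $M^1$ be the space of finite signed measures with total variation norm $\|\cdot\|_1$, and regard $L^1$ as a subspace of $M^1$. For $\phi\in M^1$ put

$$J_{\lambda,\rho}(\phi)=\sum_j\phi(X_j+\rho^{1/d}G_j).\tag{1}$$

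The sum converges absolutely, because $\int|\phi|(x+A)\,dx=\|\phi\|_1|A|$.

### 2.1. *Regularly varying grains*

Write $\bar F(t)=\mathrm P(V>t)$. Except in Theorem 3, we assume the following throughout.

**(A)** *The tail $\bar F$ is regularly varying with exponent $-\gamma$, where $\gamma\in(1,2)$. Moreover, $G=U+V^{1/d}C$ for a random vector $U$ and a random shape $C\in\mathcal C$ such that the law of $C$ given $V>t$ converges weakly, as $t\to\infty$, to a law $\pi$ on $\mathcal C$.*

No independence between $U$, $V$ and $C$ is required. In [11], $U=0$ and $C$ is a fixed set or a random rotation of one. We say that the *shapes are bounded* if $\operatorname{diam}C\le r_0$ almost surely for a constant $r_0$. Define measures on $(0,\infty)\times\mathcal C$ by

$$\nu_t=\frac{\mathrm P((V/t,C)\in\cdot\,)}{\gamma\bar F(t)},\qquad \nu(dv,dC)=v^{-\gamma-1}\,dv\,\pi(dC).\tag{2}$$

For $\phi\in M^1$ let $\phi_{v,C}(x)=\phi(x+v^{1/d}C)$. Then

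$$\|\phi_{v,C}\|_1\le v\|\phi\|_1,\qquad\|\phi_{v,C}\|_\infty\le\|\phi\|_1.\tag{3}$$

The map $(v,C)\mapsto\phi_{v,C}\in L^1$ is continuous. This follows from $\int|\phi(x+A)-\phi(x+B)|\,dx\le\|\phi\|_1|A\triangle B|$ and the strong continuity of dilations on $L^1$.

### 2.2. *The limit fields*

Let $\Psi(u)=e^{iu}-1-iu$ and $Q(\phi)=\int\|\phi_{v,C}\|_2^2\,d\nu$. We consider the random linear functionals with

$$\begin{aligned}
\log\mathrm Ee^{iW(\phi)}&=-Q(\phi)/2,\\
\log\mathrm Ee^{iJ^*_\kappa(\phi)}&=\kappa\iint\Psi(\phi_{v,C}(x))\,dx\,d\nu,\\
\log\mathrm Ee^{i\Lambda(\phi)}&=\iint\Psi(v\phi(x))\,dx\,v^{-\gamma-1}dv.
\end{aligned}\tag{4}$$

The first two are defined when $Q(\phi)<\infty$, and the third when $\phi\in L^\gamma$. For a fixed shape they are the three limits of [11]. In particular, $\Lambda$ is a multiple of the independently scattered $\gamma$-stable random measure with unit skewness.

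### 2.3. *Admissible test measures*

Let $\mathcal D_1$ consist of those $\phi\in M^1$ for which

$$\lim_{t\to\infty}\int\|\phi_{v,C}\|_2^2\,d\nu_t=Q(\phi)<\infty,\tag{5}$$

and let $\mathcal D_2$ consist of those $\phi\in L^1\cap L^\gamma$ for which

$$\lim_{t\to\infty}\int\frac{\bar F(t/|\phi(x)|)}{\bar F(t)}\,dx=\int|\phi(x)|^\gamma\,dx.\tag{6}$$

Condition (6) is Breiman's relation for the product $V|\phi|$. For positive measures and bounded shapes, (5) is also such a relation, and it does not depend on the shapes. To state this, let $\hat F(t)=\mathrm E[V;V>t]$, and for $\alpha\in(0,1)$ let $M^\alpha$ be the set of $\phi\in M^1$ with $\iint|x-y|^{-(1-\alpha)d}\,|\phi|(dx)|\phi|(dy)<\infty$.

**PROPOSITION 1.** (i) *If $p>2/(3-\gamma)$, then $L^1\cap L^p\subset\mathcal D_1$; in particular, $L^1\cap L^\gamma\subset\mathcal D_1$. If $p>\gamma$, then $L^1\cap L^p\subset\mathcal D_2$. If $|\phi|\in\mathcal D_1$, then $\phi\in\mathcal D_1$.*

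(ii) *Suppose that the shapes are bounded. A positive measure $\phi$ belongs to $\mathcal D_1$ if and only if $\phi\in M^{2-\gamma}$ and*

$$\lim_{t\to\infty}\iint\frac{\hat F(t|x-y|^d)}{\hat F(t)}\,\phi(dx)\phi(dy)=\iint\frac{\phi(dx)\phi(dy)}{|x-y|^{(\gamma-1)d}}.\tag{7}$$

*Moreover, $M^\alpha\subset\mathcal D_1$ for all $\alpha<2-\gamma$.*

## 3. Scaling behavior and main results

### 3.1. *Scaling regimes*

Let $a(\lambda)=\inf\{t:\gamma\lambda\bar F(t)\le1\}$. We consider sequences $\lambda\to\infty$, $\rho\to0$ of three types, each with its own normalization $b$:

$$\begin{array}{lll}
\text{large-grain:}&\gamma\lambda\bar F(1/\rho)\to\infty,&b=(\gamma\lambda\bar F(1/\rho))^{1/2},\\
\text{intermediate:}&\gamma\lambda\bar F(1/\rho)\to\kappa\in(0,\infty),&b=1,\\
\text{small-grain:}&\gamma\lambda\bar F(1/\rho)\to0,&b=\rho\,a(\lambda).
\end{array}\tag{8}$$

The normalized field is

$$Z(\phi)=b^{-1}\big(J_{\lambda,\rho}(\phi)-\mathrm EJ_{\lambda,\rho}(\phi)\big).\tag{9}$$

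We say that a limit *holds for* $\phi$ if $Z(\phi)$ converges to it in distribution along every sequence of the corresponding type.

### 3.2. *Main results for Poisson germs*

**THEOREM 1.** *Assume (A), and let the germs be Poisson.*

(i) *(Large-grain scaling) For $\phi\in M^1$ with $Q(\phi)<\infty$, the limit $W(\phi)$ holds if and only if $\phi\in\mathcal D_1$.*

(ii) *(Intermediate scaling) For the same $\phi$ and any $\kappa>0$, the limit $J^*_\kappa(\phi)$ holds if and only if $\phi\in\mathcal D_1$.*

(iii) *(Small-grain scaling) For $\phi\in L^1\cap L^\gamma$, the limit $\Lambda(\phi)$ holds if and only if $\phi\in\mathcal D_2$.*

*The classes $\mathcal D_1$ and $\mathcal D_2$ are linear spaces, on which the finite-dimensional distributions converge. If $Q(\phi)=\infty$ in* (i) *or* (ii)*, or if $\phi\in L^1\setminus L^\gamma$ in* (iii)*, then $Z(\phi)$ is not tight.*

Together with Proposition 1, this contains Theorems 2 and 3 of [11], with no condition on the boundary of the grain. The next result decides whether the gap between the test spaces of [11] and the critical ones can be closed. Let $\ell(t)=t^\gamma\bar F(t)$.

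**THEOREM 2.** *Under (A), $\mathcal D_2=L^1\cap L^\gamma$ if and only if $\ell$ is almost increasing, that is,*

$$\sup_{1\le u\le t}\ \ell(u)/\ell(t)<\infty.\tag{10}$$

*If the shapes are bounded, then $M^{2-\gamma}\subset\mathcal D_1$ if and only if* (10) *holds.*

Assumption (A) is itself necessary.

**THEOREM 3.** *Let the germs be Poisson, and let $G$ be any grain with $\bar F(t)>0$ for all $t$. Fix $\gamma\in(1,2)$ and a law $\pi$ on $\mathcal C$. Suppose that, as $\rho\to0$ with $\gamma\lambda\bar F(1/\rho)=1$,*

$$J_{\lambda,\rho}(\phi)-\mathrm EJ_{\lambda,\rho}(\phi)\longrightarrow J_1^*(\phi)$$

*in distribution for all continuous $\phi$ with compact support. Then (A) holds with exponent $\gamma$, with $U$ uniformly distributed in $G$, and with a limiting shape law that defines the same fields* (4) *as $\pi$.*

### 3.3. *Role of the germ process*

We call the germs *ergodic* if they are the points of $\lambda^{-1/d}\xi$, where $\xi$ is a fixed stationary ergodic point process of unit intensity. Let $X$ denote the germ configuration, and put

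$$Z^\circ(\phi)=b^{-1}\big(J_{\lambda,\rho}(\phi)-\mathrm E[J_{\lambda,\rho}(\phi)\mid X]\big).$$

**THEOREM 4.** *Assume (A), and let the germs be ergodic. Let $\phi\in\mathcal D_1$ under large-grain or intermediate scaling, and $\phi\in\mathcal D_2$ under small-grain scaling. Then $\mathrm E[e^{iZ^\circ(\phi)}\mid X]$ converges in probability to the corresponding characteristic functional in* (4)*. In particular, the finite-dimensional distributions of $Z^\circ$ converge to those of $W$, $J_\kappa^*$ and $\Lambda$, respectively.*

For the ordinary centering, the relevant quantities are the linear statistics

$$S_\lambda(f)=\sum_jf(X_j)-\lambda\int f(x)\,dx.$$

Let $W^{d,1}$ be the space of functions whose derivatives of order at most $d$ are integrable. It is contained in $L^1\cap L^2$, and hence in $\mathcal D_1\cap\mathcal D_2$. Let $\mathcal B$ be the Banach space of real $f\in L^1$ whose Fourier transform vanishes outside the unit ball. By Bernstein's inequality, $\mathcal B\subset W^{d,1}$.

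**THEOREM 5.** *Assume (A).*

(i) *For each $\lambda$, let the germs be any stationary point process of intensity $\lambda$ such that, with $c$ independent of $\lambda$,*

$$\operatorname{Var}S_\lambda(f)\le c\lambda\|f\|_2^2,\qquad f\in L^1\cap L^2.\tag{11}$$

*Then $Z$ has the limits $W$ and $J_\kappa^*$ on $\mathcal D_1$, and the limit $\Lambda$ on $\mathcal D_2$.*

(ii) *For ergodic germs, the following are equivalent:*

- (a) *the three limits of $Z$ hold for all $\phi\in W^{d,1}$;*
- (b) *the family $\{\lambda^{-1/2}S_\lambda(f):\lambda\ge1\}$ is tight for each $f\in W^{d,1}$;*
- (c) *this family is tight for each $f\in\mathcal B$.*

## 4. Examples and scope

### 4.1. *Volume distributions*

If $\bar F(t)\sim ct^{-\gamma}(\log t)^\beta$, then (10) holds exactly when $\beta\ge0$. Thus, for $\beta\geq 0$ and bounded shapes, the limits hold on all of $M^{2-\gamma}$ and $L^1\cap L^\gamma$. For $\beta<0$ both extensions fail, even for Poisson balls.

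### 4.2. *Germ processes*

Condition (11) holds whenever the reduced covariance measure has total variation $O(\lambda)$. This includes all stationary determinantal processes with Hermitian kernels, and so the germs of [5].

Condition (c) holds whenever $\mathrm E\big|\xi(B_r)-|B_r|\big|=O(r^{d/2})$ for balls $B_r$ of radius $r\to\infty$. Indeed, for small $r$ the Fourier transform of $1_{B_r}$ is smooth and nonzero near the closed unit ball. Every $f\in\mathcal B$ is therefore $1_{B_r}*h$ for some $h\in L^1$, and stationarity gives $\mathrm E|S_\lambda(f)|\le\|h\|_1\mathrm E|S_\lambda(1_{B_r})|$. In particular, all ergodic hyperuniform processes are covered.

On the other hand, give the points of a Poisson process independent multiplicities $N$ with $\mathrm EN=1$ and $\mathrm EN^2=\infty$. For $f\neq0$ and $s\ne0$, Fatou's lemma gives $\lambda\int\mathrm E[1-\cos(s\lambda^{-1/2}Nf(x))]\,dx\to\infty$, so (c) fails. The conditional centering in Theorem 4 therefore cannot be dropped.

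### 4.3. *What is not claimed*

The necessity statements in Theorems 1 and 3 are proved for Poisson germs only. The criterion on the germs is exact on $W^{d,1}$; on the full classes $\mathcal D_1$ and $\mathcal D_2$ we give the sufficient condition (11). For signed measures or unbounded shapes, the exact description of $\mathcal D_1$ remains the variance condition (5).

## 5. Proofs

All fields are linear in $\phi$. On a linear space of test measures it therefore suffices to prove convergence of the characteristic functional. Constants $c,c'$ may change from line to line.

Let $\Phi(u)=u^2/2$ for $|u|\le1$, and $\Phi(u)=|u|-1/2$ otherwise. This function is convex and 1-Lipschitz, while $\Psi$ is 2-Lipschitz. We use the elementary bounds

$$\begin{gathered}
|\Psi(u)|\le2|u|\wedge\tfrac12u^2\le4\Phi(u),\qquad|\Psi(u)+\tfrac12u^2|\le\tfrac16|u|^3,\\
\Phi(u)\le|u|\wedge\tfrac12u^2,\qquad\Phi(u+u')\le2\Phi(u)+2\Phi(u').
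\end{gathered}\tag{12}$$

We also use the following fact ([17], Theorem 8.7): if infinitely divisible laws on $\mathbb R^k$ converge weakly, then their Lévy measures converge when tested against bounded continuous functions that vanish near the origin.

Section 5.1 collects the facts on regular variation, which yield Proposition 1 and Theorem 2 in Sections 5.2 and 5.3. Section 5.4 analyzes the characteristic functional, and Sections 5.5–5.8 prove the remaining theorems.

### 5.1. *Regular variation*

By Karamata's theorem ([3], Section 1.5), as $t\to\infty$,

$$\hat F(t)\sim\frac{\gamma}{\gamma-1}\,t\bar F(t),\qquad\int_{v\le\varepsilon}v^q\,d\nu_t\to\frac{\varepsilon^{q-\gamma}}{q-\gamma}\quad(q>\gamma).\tag{13}$$

Let $(T,\beta)$ be $(\bar F,\gamma)$ or $(\hat F,\gamma-1)$. Potter's bounds ([3], Theorem 1.5.6) and $T\le1$ give, for each $\delta>0$,

$$T(t/y)/T(t)\le c\,(y^{\beta-\delta}\vee y^{\beta+\delta}),\qquad t\ge1,\ y>0.\tag{14}$$

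Finally, $\gamma\lambda\bar F(a(\lambda))\to1$ and $a(1/(\gamma\bar F(t)))\sim t$ ([3], Theorem 1.5.12).

**LEMMA 1.** *Let $t_n\to\infty$, and let $h_n$, $h$ be measurable functions on $(0,\infty)\times\mathcal C$ with $|h_n(v,C)|\le cv$. Suppose that $h_n(v_n,C_n)\to h(v,C)$ whenever $(v_n,C_n)\to(v,C)$. Then, for every $\varepsilon>0$,*

$$\int_{v>\varepsilon}h_n\,d\nu_{t_n}\to\int_{v>\varepsilon}h\,d\nu.$$

PROOF. For $u>0$ and a $\pi$-continuity set $B$,

$$\nu_t((u,\infty)\times B)=\frac{\bar F(ut)}{\gamma\bar F(t)}\,\mathrm P(C\in B\mid V>ut)\to\nu((u,\infty)\times B).$$

Hence $\nu_t\to\nu$ weakly on $\{v>\varepsilon\}$. By (13), the total masses of $v\,\nu_t$ on this set converge to that of $v\,\nu$, so these finite measures also converge weakly. Normalize them, take a Skorokhod coupling ([12], Theorem 4.30), and apply bounded convergence to $h_n/v$. □

**LEMMA 2.** *A measure $\phi\in M^1$ belongs to $\mathcal D_1$ if and only if*

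$$\lim_{\varepsilon\to0}\limsup_{t\to\infty}\int_{v\le\varepsilon}\|\phi_{v,C}\|_2^2\,d\nu_t=0.\tag{15}$$

*Every $\phi\in\mathcal D_2$ satisfies*

$$\lim_{\varepsilon\to0}\limsup_{t\to\infty}\int_{v\le\varepsilon}\int\Phi(v\phi(x))\,dx\,d\nu_t=0.\tag{16}$$

*Both conditions are preserved under linear combinations.*

PROOF. By (3), Lemma 1 applies to $\|\phi_{v,C}\|_2^2$. So the part $v>\varepsilon$ of the integral in (5) always converges to the corresponding finite part of $Q(\phi)$. This proves the first claim.

Let $0\neq\phi\in\mathcal D_2$ and $\bar F_\phi(u)=\int\mathrm P(V|\phi(x)|>u)\,dx$. Then $u\bar F_\phi(u)\le\|\phi\|_1$, and $\bar F_\phi\sim\|\phi\|_\gamma^\gamma\bar F$ by (6). Karamata's theorem gives

$$\iint\Phi(v\phi)\,dx\,d\nu_t=\int_0^\infty(s\wedge1)\frac{\bar F_\phi(ts)}{\gamma\bar F(t)}\,ds\to\frac{\|\phi\|_\gamma^\gamma}{\gamma}\int_0^\infty(s\wedge1)s^{-\gamma}\,ds.$$

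The limit equals $\iint\Phi(v\phi)\,dx\,d\nu<\infty$. Subtracting the part $v>\varepsilon$, which converges by Lemma 1, gives (16). The last claim follows from (12). □

### 5.2. *Proof of Proposition 1*

(i) We may assume $p\le2$. Young's inequality gives $\|\phi_{v,C}\|_2^2\le\|\phi\|_p^2v^{3-2/p}$. If $p>2/(3-\gamma)$, the exponent exceeds $\gamma$, and (13) yields (15). Note that $\gamma>2/(3-\gamma)$ for $\gamma\in(1,2)$. If $p>\gamma$, then (6) follows from (14) and dominated convergence. Finally, (15) for $|\phi|$ implies (15) for $\phi$.

(ii) Let $g_C(z)=|C\cap(z+C)|$ and $r(z)=\mathrm E[Vg_C(V^{-1/d}z)]$. We first show that

$$c\,\hat F(|z|^d)\le r(z)\le c'\hat F(|z|^d),\qquad z\in\mathbb R^d.\tag{17}$$

Since $g_C\le1$ and $g_C(z)=0$ for $|z|>r_0$, we have $r(z)\le\mathrm E[V;V\ge|z|^d/r_0^d]$. The upper bound follows by regular variation.

For the lower bound, the sets $O_\delta=\{C:\min_{|z|\le\delta}g_C(z)>1/2\}$ are open and increase to $\mathcal C$ as $\delta\to0$. By (A), there are $\delta$ and $u_0$ with $\mathrm P(C\in O_\delta\mid V>u)\ge1/2$ for all $u\ge u_0$. Taking $u=u_0\vee(|z|/\delta)^d$ gives $r(z)\ge u\bar F(u)/4$, and (13) completes the proof of (17).

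For $\phi\ge0$, Fubini's theorem gives

$$\int\|\phi_{v,C}\|_2^2\,d\nu_t=\iint K_t(x-y)\,\phi(dx)\phi(dy),\qquad K_t(z)=\int v\,g_C(v^{-1/d}z)\,d\nu_t.$$

The same formula with $\nu$ in place of $\nu_t$ expresses $Q(\phi)$ through a kernel $K$, where $K(0)=\infty$. For $z\ne0$, the integrand of $K_t(z)$ vanishes almost everywhere on $\{v<|z|^d/r_0^d\}$, for $\nu_t$ and hence also for $\nu$. So Lemma 1 gives $K_t(z)\to K(z)$.

Now $K_t(z)=r(t^{1/d}z)/(\gamma t\bar F(t))$. By (13) and (17), this is comparable to $\hat F(t|z|^d)/\hat F(t)$, uniformly in $z$ and $t\ge1$. The latter ratio tends to $|z|^{-(\gamma-1)d}$. Hence $Q(\phi)<\infty$ if and only if $\phi\in M^{2-\gamma}$.

In that case the diagonal is $\phi\otimes\phi$-null, and we have two comparable families of nonnegative kernels that converge almost everywhere to integrable limits. By dominated convergence with convergent majorants, the integrals of one family converge to the integral of its limit exactly when those of the other do. Thus (5) and (7) are equivalent.

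If $\phi\in M^\alpha$ with $\alpha<2-\gamma$, then (7) for $|\phi|$ follows from (14) and dominated convergence. □

### 5.3. *Proof of Theorem 2*

Let $(T,\beta)$ be as in (14). In both cases, $t^\beta T(t)$ is comparable to $\ell(t)$ on $[1,\infty)$.

Suppose that (10) holds. Then $T(t/y)/T(t)\le cy^\beta$ for all $t,y\ge1$. For $y\le t$ this is (10), and for $y>t$ it follows from $T\le1$ and $1/T(t)\le ct^\beta$. For $y\le1$ we have $\hat F(t/y)/\hat F(t)\le1$, and $\bar F(t/y)/\bar F(t)\le cy$ by (14). Dominated convergence gives (6) for all $\phi\in L^1\cap L^\gamma$, and (7) for all positive $\phi\in M^{2-\gamma}$. Proposition 1 then gives the inclusion $M^{2-\gamma}\subset\mathcal D_1$.

Suppose that (10) fails. Choose $1\le u_n\le t_n$ with $\ell(u_n)\ge8^n\ell(t_n)$, and set $y_n=t_n/u_n\geq 1$. Necessarily $t_n\to\infty$, and

$$T(t_n/y_n)/T(t_n)\ge c\,8^ny_n^\beta.$$

Take disjoint sets $A_n$ with $|A_n|=2^{-n}y_n^{-\gamma}$, and let $\phi=\sum_ny_n1_{A_n}$. Then $\phi\in L^1\cap L^\gamma$, but the integral in (6) at $t=t_n$ is at least $c4^n$. So $\phi\notin\mathcal D_2$.

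Next, let $\phi_n$ be the uniform measure of mass $2^{-n}y_n^{(1-\gamma)/2}$ on a ball of diameter $y_n^{-1/d}$. Its Riesz energy, the right-hand side of (7), is a constant times $4^{-n}$. The square root of the energy is a norm [13], so $\phi=\sum_n\phi_n\in M^{2-\gamma}$. The left-hand integral in (7) at $t=t_n$ is at least

$$4^{-n}y_n^{1-\gamma}\,\hat F(t_n/y_n)/\hat F(t_n)\ge c2^n.$$

So $\phi\notin\mathcal D_1$. □

### 5.4. *The characteristic functional*

Fix a sequence $(\lambda,\rho)=(\lambda_n,\rho_n)$ of one of the types (8). Put $t=1/\rho$ in the first two regimes and $t=a(\lambda)$ in the third, and let $\kappa_n=\gamma\lambda\bar F(t)$. In the three regimes we have, respectively, $\kappa_n=b^2\to\infty$, $\kappa_n\to\kappa$ and $\kappa_n\to1$. In the third regime $\bar F(1/\rho)/\bar F(t)\to0$, so $b=\rho t\to0$ by regular variation.

Let $\phi\in M^1$, with $\phi\in L^1$ in the third regime. Define the $L^1$-valued functions

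$$y_n(v,C)=b^{-1}\phi_{\rho tv,C},\qquad H_n(v,C)=\kappa_n\Psi(y_n(v,C)).$$

Let $H(v,C)$ be $-\phi_{v,C}^2/2$, $\kappa\Psi(\phi_{v,C})$ or $\Psi(v\phi)$, according to the regime.

**LEMMA 3.** *We have $\|H_n(v,C)\|_1\le cv$, and $H_n(v_n,C_n)\to H(v,C)$ in $L^1$ whenever $(v_n,C_n)\to(v,C)$. If $\phi$ satisfies* (15) *in the first two regimes, or* (16) *in the third, then*

$$\lim_{\varepsilon\to0}\limsup_{n\to\infty}\int_{v\le\varepsilon}\int\kappa_n\Phi(y_n)\,dx\,d\nu_t=0.\tag{18}$$

PROOF. In the first two regimes $y_n=\phi_{v,C}/b$, and $\kappa_nb^{-2}$ has a positive finite limit. The bound on $H_n$ and (18) follow from (3) and (12). The convergence follows from the continuity of $\phi_{v,C}$, using $\|H_n+\phi_{v,C}^2/2\|_1\le\|\phi\|_1^3v/(6b)$ in the first regime and the Lipschitz property of $\Psi$ in the second.

In the third regime,

$$y_n(v,C)(x)=\int_Cv\,\phi(x+(bv)^{1/d}u)\,du.$$

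Hence $\|y_n\|_1\le v\|\phi\|_1$. Jensen's inequality gives $\int\Phi(y_n)\,dx\le\int\Phi(v\phi)\,dx$, which proves (18). Moreover,

$$\frac{\|y_n(v_n,C_n)-v_n\phi\|_1}{v_n}\le2\|\phi\|_1|C_n\setminus C|+\int_C\|\phi(\cdot+(bv_n)^{1/d}u)-\phi\|_1\,du.$$

The right-hand side tends to zero by the continuity of translations in $L^1$ and dominated convergence. The Lipschitz property of $\Psi$ finishes the proof. □

When the limit field is defined at $\phi$ and (18) holds, Lemmas 1 and 3 and the bound $|\Psi|\le4\Phi$ give

$$\psi_n:=\iint H_n\,dx\,d\nu_t\ \longrightarrow\ \psi:=\iint H\,dx\,d\nu.\tag{19}$$

Here $\psi$ is the relevant exponent in (4).

### 5.5. *Proof of Theorem 1*

For Poisson germs, the displacement $U$ disappears upon integration over $x$, and $\mathrm Ee^{iZ(\phi)}=e^{\psi_n}$. Lemma 2 and (19) therefore prove convergence on $\mathcal D_1$ and on the linear span of $\mathcal D_2$. The class $\mathcal D_1$ is linear by Lemma 2. The linearity of $\mathcal D_2$ will follow from the necessity in (iii).

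*Necessity in* (i) *and* (ii). Let $\rho_n\to0$ be arbitrary, and choose $\lambda_n$ to produce the regime in question. By scaling we may assume $\|\phi\|_1\le1$, so that eventually $|y_n|\le1$. Since $1-\cos u\ge u^2/4$ for $|u|\le1$,

$$-\operatorname{Re}H_n\ge\kappa_nb^{-2}\phi_{v,C}^2/4.$$

Convergence in distribution gives $\operatorname{Re}\psi_n\to\operatorname{Re}\psi$. The parts $v>\varepsilon$ of these integrals converge by Lemmas 1 and 3, and hence so do the parts $v\le\varepsilon$. The latter part of $\operatorname{Re}\psi$ vanishes as $\varepsilon\to0$. Thus (15) holds along $t=1/\rho_n$, and so does (5). As the sequence was arbitrary, $\phi\in\mathcal D_1$.

*Necessity in* (iii). Let $t_n\to\infty$ be arbitrary, and put $\lambda_n=1/(\gamma\bar F(t_n))$ and $a_n=a(\lambda_n)\sim t_n$. For fixed $n$, continuity of translations and dominated convergence show that

$$\lambda_n\,\mathrm E\big\|(\rho a_n)^{-1}\phi_{\rho V,C}-V\phi/a_n\big\|_1\to0\qquad\text{as }\rho\to0.$$

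Choose $\rho_n\le1/n$ so small that this quantity and $\lambda_n\bar F(1/\rho_n)$ are both below $1/n$. This is a small-grain sequence, so $Z(\phi)\to\Lambda(\phi)$ along it. Because $\Psi$ is Lipschitz, the infinitely divisible laws with exponents

$$s\mapsto\lambda_n\int\mathrm E\Psi(sV\phi(x)/a_n)\,dx$$

have the same limit. Convergence of their Lévy measures gives $\lambda_n\bar F_\phi(a_nu)\to\|\phi\|_\gamma^\gamma u^{-\gamma}/\gamma$ for all $u>0$. By monotonicity this is locally uniform in $u$. Taking $u=t_n/a_n$ proves (6) along $t_n$.

*Failure of tightness.* Apply Lemmas 1 and 3 to $s\phi$, with $s\ne0$ small. For every $\varepsilon>0$,

$$\liminf_n\big(-\log|\mathrm Ee^{isZ(\phi)}|\big)\ge\int_{v>\varepsilon}\int(-\operatorname{Re}H)\,dx\,d\nu.$$

In the cases listed in the theorem, the right-hand side tends to infinity as $\varepsilon\to0$. So the characteristic functions tend to zero on a punctured neighborhood of the origin, which excludes tightness. □

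### 5.6. *Proof of Theorem 3*

Given $G$, let $U$ be uniform in $G$. Put $C=V^{-1/d}(G-U)$ and define $\nu_t$ by (2). Let $\pi^\circ$ be the law of $C'-U'$, where $C'$ has law $\pi$ and $U'$ is uniform in $C'$. Let $\nu^\circ=v^{-\gamma-1}dv\,\pi^\circ(dC)$. The laws $\pi$ and $\pi^\circ$ define the same fields (4).

*Step 1: Lévy measures.* Let $\mathcal M=\{f\in L^\infty:0\le f\le1\}$ with the weak* topology, which is compact and metrizable. Let $\mathcal M_0=\mathcal M\setminus\{0\}$. Denote by $\Pi_t$ and $\Pi$ the images of $dx\,\nu_t$ and $dx\,\nu$ under $(x,v,C)\mapsto1_{x+v^{1/d}C}$.

For continuous compactly supported $\phi_1,\dots,\phi_k$ and $t=1/\rho$, the Lévy measure of $(J_{\lambda,\rho}(\phi_i))_{i\le k}$ is the image of $\Pi_t$ under $f\mapsto(\int f\phi_i)_{i\le k}$. The centered vectors converge by linearity. Hence $\Pi_t(\Theta)\to\Pi(\Theta)$ whenever $\Theta$ is a continuous function of $(\int f\phi_i)_{i\le k}$ that vanishes near the origin.

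Let $\Theta\in C_c(\mathcal M_0)$. By compactness, some function $0\le\Theta_0\le1$ of the type just described equals one on the support of $\Theta$. By the Stone–Weierstrass theorem, for each $\varepsilon>0$ there is a polynomial $P$ in finitely many integrals $\int f\phi_i$ with $|\Theta-P\Theta_0|\le\varepsilon\Theta_0$. It follows that $\Pi_t\to\Pi$ vaguely on $\mathcal M_0$.

*Step 2: the volume.* For $u>0$ let $D_uf=f(u^{-1/d}\,\cdot)$. Changes of variables give

$$\bar F(ut)\,\Pi_{ut}(\Theta\circ D_u)=u^{-1}\bar F(t)\,\Pi_t(\Theta),\qquad\Pi(\Theta\circ D_u)=u^{\gamma-1}\Pi(\Theta).$$

Choosing $\Theta\in C_c(\mathcal M_0)$ with $\Pi(\Theta)>0$, we obtain $\bar F(ut)/\bar F(t)\to u^{-\gamma}$.

*Step 3: recentering.* Let $\mu_t$ and $\mu$ be the images of $v\,\nu_t$ and $v\,\nu^\circ$ under $(v,C)\mapsto1_{v^{1/d}C}$. Fix a continuous compactly supported probability density $\chi$. For $\Theta\in C_c(\mathcal M_0)$ put

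$$\tilde\Theta(f)=\int\chi(y)f(y)\,\Theta(f(\cdot+y))\,dy.$$

Translation is jointly continuous on $\mathbb R^d\times\mathcal M$, so $\tilde\Theta\in C_c(\mathcal M_0)$. For every set $A$ of finite volume,

$$\int\tilde\Theta(1_{x+A})\,dx=\int_A\Theta(1_{A-u})\,du.$$

Thus $\Pi_t(\tilde\Theta)=\mu_t(\Theta)$ and $\Pi(\tilde\Theta)=\mu(\Theta)$. So $\mu_t\to\mu$ vaguely.

*Step 4: no loss of volume.* The map $f\mapsto\int f$ is lower semicontinuous, so $E_u=\{f:\int f>u\}$ is open. Step 2 and Karamata's theorem give

$$\mu_t(E_u)=\frac{\hat F(ut)}{\gamma t\bar F(t)}\to\frac{u^{1-\gamma}}{\gamma-1}=\mu(E_u).$$

Vague convergence and convergence of the total masses imply that $\mu_t\to\mu$ weakly on $E_1$. Along any sequence $t_n\to\infty$, choose a Skorokhod coupling $f_n\to f$ of the normalized restrictions to $E_1$.

Then $\liminf\int f_n\ge\int f$ almost surely, while $\int f_n\to\int f$ in distribution by the last display. Writing $I_n=\arctan\int f_n$ and $I=\arctan\int f$, we get $\mathrm E(I-I_n)_+\to0$ and $\mathrm EI_n\to\mathrm EI$. Hence $\int f_n\to\int f$ in probability. Since $f_n$ and $f$ are integrable indicators,

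$$\|f_n-f\|_1=\int f_n+\int f-2\int f_nf\to0\qquad\text{in probability}.$$

The volume and the shape of a set depend continuously on its indicator in $L^1$. Therefore $v\,\nu_t\to v\,\nu^\circ$ weakly on $\{v>1\}$. Testing against $h(C)/v$, with $h$ bounded and continuous, gives $\mathrm E[h(C)\mid V>t]\to\int h\,d\pi^\circ$. This is (A). □

### 5.7. *Proof of Theorem 4*

Use the notation of Section 5.4, and put

$$Y(x)=b^{-1}\phi(x+\rho^{1/d}G),\qquad m(x)=\mathrm EY(x),\qquad\Gamma(x)=\lambda\,\mathrm E\Psi(Y(x)).$$

The function $Y$ is a random translate of $y_n(V/t,C)$. In particular, $\int\Gamma\,dx=\psi_n$.

*Step 1: a single germ is negligible.* We claim that

$$\delta_n:=\lambda\int\Phi(\mathrm E|Y(x)|)\,dx\to0.\tag{20}$$

Fix $\varepsilon>0$ and let $\theta=\mathrm P(V>\varepsilon t)$, so that $\theta\to0$. Split $\mathrm E|Y|$ according to whether $V\le\varepsilon t$. Use (12), and apply Jensen's inequality to each part, conditionally on $V>\varepsilon t$ for the second. This gives

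$$\frac{\delta_n}2\le\int_{v\le\varepsilon}\int\kappa_n\Phi(y_n)\,dx\,d\nu_t+\int_{v>\varepsilon}h_n\,d\nu_t,\qquad h_n=\int\frac{\kappa_n}{\theta}\,\Phi(\theta y_n)\,dx.$$

In the first two regimes, $h_n\le c\theta v$. In the third, $h_n\le cv$ and

$$h_n\le\kappa_n\|y_n-v\phi\|_1+\kappa_n\int|v\phi|\wedge\theta|v\phi|^2\,dx.$$

This bound tends to zero along convergent sequences $(v_n,C_n)$, by the proof of Lemma 3 and dominated convergence. In all regimes, Lemma 1 shows that $\int_{v>\varepsilon}h_n\,d\nu_t\to0$. Now (20) follows from (18).

*Step 2: a law of large numbers.* For complex $h\in L^1$ let $e_\lambda(h)=\lambda^{-1}\mathrm E|S_\lambda(h)|$. This is a translation invariant seminorm, and $e_\lambda(h)\le2\|h\|_1$. The mean ergodic theorem for point processes ([8], Section 12.2) gives $e_\lambda(h)\to0$ for indicators of boxes. By density, the same holds for all $h\in L^1$.

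Lemma 3 now shows that $e_\lambda(H_n(v_n,C_n))\to0$ along convergent sequences. By Fubini's theorem, translation invariance, Lemma 1 and (18),

$$e_\lambda(\Gamma)\le\int e_\lambda(H_n(v,C))\,d\nu_t\to0.$$

Together with (19), this shows that $\lambda^{-1}\sum_j\Gamma(X_j)\to\psi$ in mean.

*Step 3: conditioning.* Let $w(x)=\mathrm Ee^{iY(x)}-1$. Then $\operatorname{Re}w\le0$, $|w|\le\mathrm E|Y|$ and $w-im=\Gamma/\lambda$. The grains are independent given the germs, so

$$\mathrm E[e^{iZ^\circ(\phi)}\mid X]=\prod_je^{-im(X_j)}(1+w(X_j)).$$

Both $1+w$ and $e^w$ have modulus at most one, and

$$|1+w-e^w|\le2|w|\wedge\tfrac12|w|^2\le4\Phi(\mathrm E|Y|).$$

Replacing the factors one at a time and taking expectations, we get

$$\mathrm E\Big|\mathrm E[e^{iZ^\circ(\phi)}\mid X]-\exp\Big(\lambda^{-1}\sum_j\Gamma(X_j)\Big)\Big|\le4\delta_n.$$

Steps 1 and 2 complete the proof. □

### 5.8. *Proof of Theorem 5*

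Write $Z=Z^\circ+R$, where $R(\phi)=S_\lambda(m)$ depends only on the germs. Whenever the conclusion of Theorem 4 holds, conditioning gives

$$\mathrm Ee^{isZ(\phi)}=\mathrm Ee^{isR(\phi)}\,e^{\psi(s\phi)}+o(1),\qquad s\in\mathbb R,$$

where $\psi(s\phi)$ is the exponent in (4) at $s\phi$. Hence $Z(\phi)$ has the stated limit if and only if $R(\phi)\to0$ in probability.

*Part* (i). Ergodicity was used in Section 5.7 only to obtain $e_\lambda(h)\to0$. This also follows from (11) and density, so the conclusion of Theorem 4 holds. Splitting $m$ at $|m|=1$ and using (11) and (20), we obtain

$$\mathrm E|R(\phi)|\le\Big(c\lambda\int_{|m|\le1}m^2\Big)^{1/2}+2\lambda\int_{|m|>1}|m|\le(2c\delta_n)^{1/2}+4\delta_n\to0.$$

*Part* (ii). Let $T_\lambda=\lambda^{-1/2}S_\lambda$. Since $\mathrm E|T_\lambda f|\le2\sqrt\lambda\|f\|_1$, these maps are continuous from $L^1$ into the space $L^0$ of random variables with convergence in probability. The same bound shows that tightness over $\lambda\ge1$ is equivalent to tightness over $\lambda>0$.

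The function $k_\rho(y)=\rho^{-1}\mathrm P(-y\in\rho^{1/d}G)$ is a dilate of a fixed probability density. For $\phi\in L^1$,

$$R(\phi)=\omega\,T_\lambda(\phi*k_\rho),\qquad\omega=\rho\sqrt\lambda/b.\tag{21}$$

In each regime $\omega^2=O(1/(t^2\bar F(t)))$, so $\omega\to0$.

We will use the Banach–Steinhaus theorem ([16], Theorems 2.4 and 2.6) in the following form. If a family of continuous linear maps from a Banach space into $L^0$ is tight at each point, then it is uniformly tight on the unit ball.

*Proof that* (c) *implies* (a) *and* (b). Choose $M$ such that $\mathrm P(|T_\lambda f|>M)\le1/8$ for all $\lambda>0$ and all $f$ in the unit ball of $\mathcal B$. We improve this to a weak-type bound by a randomization argument going back to Stein [18].

Fix such $\lambda$ and $f$ and an integer $N\ge1$, and let $q=\mathrm P(|T_\lambda f|>NM)$. Let $f_1,\dots,f_N$ be translates of $f$. Every $N^{-1}\sum_i\pm f_i$ lies in the unit ball of $\mathcal B$. For real numbers $c_i$ and independent uniform signs, $|\sum_i\pm c_i|\ge\max_i|c_i|$ with probability at least $1/2$. Hence

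$$\mathrm P\big(\max_i|T_\lambda f_i|>NM\big)\le1/4.$$

By ergodicity, for any event $A$ the spatial averages of $\mathrm P(A,\ |T_\lambda f(\cdot-y)|\le NM)$ over $y$ converge to $\mathrm P(A)(1-q)$. Choosing the translates one after another, we can thus make $\mathrm P(\max_i|T_\lambda f_i|\le NM)$ at most $(1-q)^N+\varepsilon$, for any $\varepsilon>0$. So $(1-q)^N\ge3/4$, and $q\le1/N$. It follows that

$$\mathrm P(|T_\lambda f|>s)\le2M\|f\|_1/s,\qquad f\in\mathcal B,\quad s,\lambda>0.\tag{22}$$

Now let $f$ be in the unit ball of $W^{d,1}$. Take a real Schwartz function $\eta\in\mathcal B$ whose Fourier transform equals one near the origin, and put $\eta_k=2^{kd}\eta(2^k\cdot)$. Taylor's formula gives $\|f*\eta_k-f\|_1\le c2^{-kd}$. Taking successive differences, we can write

$$f=\sum_{k\ge0}2^{kd}g_k(2^k\cdot)\quad\text{in }L^1,\qquad g_k\in\mathcal B,\quad\|g_k\|_1\le c2^{-kd}.$$

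By scaling, $T_\lambda f=\sum_k2^{kd/2}\,T_{2^{-kd}\lambda}\,g_k$. By (22), the $k$th term exceeds $s2^{-kd/4}$ in absolute value with probability at most $c2^{-kd/4}/s$. Summing over $k$ shows that $T_\lambda f$ is tight, uniformly in $\lambda$ and in $f$ from the unit ball of $W^{d,1}$.

This proves (b). Convolution with $k_\rho$ is a contraction on $W^{d,1}$, so (21) gives $R(\phi)\to0$ in probability, which proves (a). Clearly (b) implies (c).

*Proof that* (a) *implies* (c). Suppose that (c) fails. Then there are $f\in\mathcal B$, $\varepsilon>0$ and $\lambda_n\to\infty$ with $\mathrm P(|T_{\lambda_n}f|>n)>\varepsilon$. Let $\rho_n\to0$ so slowly that $\lambda_n\bar F(1/\rho_n)\to\infty$ and $n\omega_n\to\infty$, where $\omega_n=\rho_n(\gamma\bar F(1/\rho_n))^{-1/2}$. This is a large-grain sequence, and $\omega_n$ is the factor in (21).

By (a), $R(\phi)\to0$ in probability along this sequence for every $\phi\in\mathcal B$. So the maps $R$ are uniformly tight on bounded subsets of $\mathcal B$.

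Bernstein's inequality gives $\|h(\cdot+y)-h\|_1\le(2\wedge c|y|)\|h\|_1$ for $h\in\mathcal B$. Hence convolution with $k_\rho$ tends to the identity in the operator norm of $\mathcal B$ as $\rho\to0$. For large $n$ we may therefore write $f=\phi_n*k_{\rho_n}$ with $\phi_n\in\mathcal B$ and $\|\phi_n\|_1\le2\|f\|_1$. By (21),

$$\mathrm P(|R(\phi_n)|>n\omega_n)=\mathrm P(|T_{\lambda_n}f|>n)>\varepsilon.$$

This contradicts uniform tightness. □
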